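\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Path-symmetric pure states of $2^q$ paths achieve their maximal
multi-phase sensitivity by photon counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Path-symmetric pure states are known to reach their quantum Cram\'er-Rao
bound at every phase of a two-path interferometer with photon counting.
Here, the corresponding problem is solved for any number $M$ of paths, any
fixed passive network, and any pure or mixed $N$-photon state that is
sensitive to all $M-1$ relative phases. If $M$ is a power of two, an explicit
family of pure states attains the complete quantum Fisher information matrix
behind a Sylvester multiport, independently of the phases and with Heisenberg
scaling. There are no other solutions for $M>2$, and no mixed solutions for
any $M$. It also follows that NOON states and balanced single-mode states are
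the only $N$-photon probes for which counting remains optimal at all phases of
a lossy two-path interferometer.
\end{abstract}

\maketitle

%%%--Introduction

Non-classical light can resolve phase shifts that are hidden by the shot noise
of independent photons \cite{Cav81}. The sensitivity available from a given
state is set by its quantum Cram\'er-Rao bound \cite{Bra94}. However, the
measurement that reaches this bound may be hard to build, and it usually
depends on the unknown phase itself. Hofmann showed that neither problem arises
for pure two-path states that are invariant under an exchange of the paths
combined with complex conjugation \cite{Hof09}. For these path-symmetric
states, counting photons behind a balanced beam splitter is optimal at every
phase. Interest has since turned to interferometers with many paths, in which
several phases are estimated at once \cite{Hum13,Pez17,Mar20}. Since it is
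harder to lock many unknown phases to a working point, it is natural to ask
whether a fixed arrangement of beam splitters and counters can still extract
all of the information.

For two paths, later work has treated parity detection \cite{Ses13}, other
counting schemes, and phase averaged pure states \cite{Zho17}. If arbitrary
measurements are allowed, the pure states with a phase independent optimal
measurement of one parameter are those with a symmetric spectrum
\cite{Bra96,Tos17}. Miyazaki and Matsumoto showed that an antiunitary symmetry
provides such a measurement for several parameters as well \cite{Miy22}, but
their measurement need not be realizable by linear optics. For mixed states,
full rank is known to exclude phase independent optimality \cite{Nag05,Mic15},
and general saturation criteria are available at a given parameter value
\cite{Yan19,Yan26}. Photon counting in multi-path interferometers was examined
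by Pezz\`e et al.\ \cite{Pez17}. In their three-path example the bound is never
reached, and in their four-path example it is reached only on a line and at
isolated points. Permutation symmetry has also been used to obtain the
sensitivity of Fourier multiports near a special working point \cite{Des25}.
These results leave open which multi-path states and networks, if any, are
optimal independently of the phases.

In this paper, that question is answered for all $N$-photon states that are
sensitive to every relative phase. Solutions exist whenever the number of paths
is a power of two, and they reduce to the states of Ref.~\cite{Hof09} for two
paths. The derivation assumes neither purity nor any symmetry of the network,
so it also shows that the list of solutions is complete.

%%%--Multi-path interferometry

Consider $N$ photons in $M\geq2$ single-mode paths, with Fock states
$|n\rangle=|n_1,\dots,n_M\rangle$. The phase shifts act on the state
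$\hat\rho$ through $\hat U(\phi)=\exp(-i\phi\cdot\hat n)$. A passive network
then maps $\hat a_i^\dagger$ to $\sum_kV_{ki}\hat b_k^\dagger$, where
$V^\dagger V=1$. Additional vacuum inputs are allowed, so $V$ may have more than
$M$ rows. Rows that vanish are omitted. The amplitude for counting $m_k$
photons in each output $k$ is
\begin{equation}
\label{eq:amp}
\langle m|n\rangle=\sqrt{\frac{m!}{n!}}\;[y^m]
\prod_i\Big(\sum_kV_{ki}y_k\Big)^{n_i},
\end{equation}
where $n!=\prod_in_i!$ and $[y^m]$ extracts the coefficient of
$\prod_ky_k^{m_k}$. The probabilities
$p_m=\langle m|\hat U\hat\rho\hat U^\dagger|m\rangle$ define the Fisher matrix
\begin{equation}
F(\phi)=\sum_m\frac{\nabla p_m\nabla p_m^T}{p_m}\leq Q,
\end{equation}
where the quantum Fisher matrix $Q$ does not depend on $\phi$. A common phase
is unobservable, so the quantum Cram\'er-Rao bound is finite for all relative
phases exactly when $Q$ has rank $M-1$.

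Outcomes that never occur are left out of the sum, and $\phi$ is called regular
if all other $p_m$ are positive. The regular points form an open set of full
measure. Since the entries of $F$ are ratios of trigonometric polynomials,
$F=Q$ holds either at every regular point or only on a set of measure zero. In
the first case the measurement will be called {\it globally optimal}, and $F=Q$
extends to all phases by continuity. Optimality at isolated phases is a weaker
property that does not require path symmetry \cite{Zho17}.

%%%--Condition for global optimality

The first step is a condition for global optimality that holds for mixed states
and for any finite measurement with rank one elements $|m\rangle\langle m|$.
Choose a vector $h$ whose components are linearly independent over the
rationals, and let $\hat H=h\cdot\hat n$. The quantum Fisher information is four
times the convex roof of the variance \cite{Tot13,Yu13}. There is therefore a
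decomposition $\hat\rho=\sum_j|\psi_j\rangle\langle\psi_j|$ into finitely many
non-zero, unnormalized vectors such that
\begin{equation}
h^TQh=4\sum_j\big\|(\hat H-\mu_j)|\psi_j\rangle\big\|^2,
\end{equation}
where $\mu_j$ is the mean of $\hat H$ in $|\psi_j\rangle$. Let $f_m(t)$ be the
vector with components
$f_{mj}=\langle m|e^{-it(\hat H-\mu_j)}|\psi_j\rangle$. At $\phi=th$, we have
$p_m=\|f_m\|^2$, and the Cauchy-Schwarz inequality gives
\begin{align}
h^TFh&=4\sum_m\frac{({\rm Re}\,f_m^\dagger\dot f_m)^2}{\|f_m\|^2}
\nonumber\\
&\leq4\sum_m\|\dot f_m\|^2=h^TQh.
\end{align}
The line $th$ is dense modulo $2\pi$, so it contains an interval of regular
points. On this interval, equality requires each $\dot f_m$ to be a real
multiple of $f_m$. Hence $f_{mj}(t)=x_{mj}D_m(t)$, with constants $x_{mj}$ and
real functions $D_m$. Since $f_m$ is a finite sum of exponentials, so is $D_m$,
and the relation extends to all $t$.

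The frequencies of a real function come in opposite pairs, and the value of
$h\cdot n$ determines $n$. Every Fock component $n$ of $|\psi_j\rangle$
contributes to at least one outcome. It must therefore have a partner $\bar n$
in $|\psi_j\rangle$ with $h\cdot(n+\bar n)=2\mu_j$. By the choice of $h$, the
midpoint $\nu_j=(n+\bar n)/2$ is the same for all components of
$|\psi_j\rangle$. Writing $n=\nu_j+\delta$ and comparing Fourier coefficients,
we obtain
\begin{align}
\label{eq:crit}
\langle m|\nu_j+\delta\rangle\langle\nu_j+\delta|\psi_j\rangle
&=x_{mj}\,d_m(\delta),\nonumber\\
d_m(-\delta)&=d_m(\delta)^*.
\end{align}
The left hand side of the first line is zero if $\nu_j+\delta$ is not an allowed
set of photon numbers. It is essential that $d_m$ does not depend on $j$.

Conversely, suppose that some decomposition satisfies eq.(\ref{eq:crit}). Then
$e^{i\phi\cdot\nu_j}\langle m|\hat U|\psi_j\rangle=x_{mj}D_m(\phi)$, where
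$D_m(\phi)=\sum_\delta d_m(\delta)e^{-i\phi\cdot\delta}$ is real. By
completeness of the measurement,
\begin{align}
\label{eq:Q}
F&=4\sum_{m,j}|x_{mj}|^2\,\nabla D_m\nabla D_m^T\nonumber\\
&=4\sum_{j,\delta}|\langle\nu_j+\delta|\psi_j\rangle|^2\,\delta\delta^T.
\end{align}
The last expression is at least $Q$, by convexity of the quantum Fisher
information, so $F=Q$. Thus eq.(\ref{eq:crit}) is necessary and sufficient. For
pure states, it is the symmetry condition of Refs.~\cite{Bra96,Tos17,Miy22}.
It also has mixed solutions. An example is given by
$|\psi_1\rangle=(|2,0\rangle+|1,1\rangle)/2$ and
$|\psi_2\rangle=(|1,1\rangle+|0,2\rangle)/2$, measured in the phase basis
$\langle m|n\rangle=e^{2\pi imn_1/3}/\sqrt3$ with $m=0,1,2$. The purity found
below is therefore a specific consequence of linear optics.

%%%--Outcomes with all photons in one port

We now apply eq.(\ref{eq:crit}) to the amplitudes (\ref{eq:amp}), assuming that
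$Q$ has rank $M-1$. Let $\Delta_j$ be the set of displacements $\delta$ that
occur in $|\psi_j\rangle$. By eq.(\ref{eq:Q}), these sets together span the
hyperplane $\sum_i\delta_i=0$. Any vector orthogonal to all of them must
therefore have equal components.

The modulus of the first line of eq.(\ref{eq:crit}) is even in $\delta$. Summing
its square over $m$ shows that $|\langle\nu_j+\delta|\psi_j\rangle|$ is even too.
For $\delta\in\Delta_j$, the Fock states $|\nu_j\pm\delta\rangle$ consequently
have identical counting statistics. Equating their mean photon numbers in output
$k$ gives $\sum_i|V_{ki}|^2\delta_i=0$. It follows that
\begin{equation}
\label{eq:bal}
|V_{ki}|=v_k>0\qquad\mbox{for all }i.
\end{equation}

Take any output $k$ as a reference. The amplitude for finding all photons there
is $\sqrt{N!/n!}\,\prod_iV_{ki}^{n_i}$, which is non-zero for every $n$. For
this outcome, eq.(\ref{eq:crit}) implies that no $x_{mj}$ vanishes, and that
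every $\Delta_j$ equals the support of $d_m$. All $\Delta_j$ are thus the same
spanning set $\Delta$. Since $\nu_j\pm\delta$ has no negative entries for
$\delta\in\Delta$, every component of $\nu_j$ is strictly positive.

Next, divide the amplitude of an arbitrary outcome $m$ by the amplitude of this
reference outcome. Up to a positive factor independent of $n$, the ratio is
\begin{equation}
R_m(n)=\Big[\prod_{l\neq k}y_l^{m_l}\Big]
\prod_i\Big(1+\sum_{l\neq k}z_i^{(l)}y_l\Big)^{n_i},
\end{equation}
where $z_i^{(l)}=v_kV_{li}/(v_lV_{ki})$ has modulus one. The same division in
eq.(\ref{eq:crit}) eliminates the coefficients of the state and leaves
\begin{equation}
\label{eq:ratio}
R_m(\nu_j+\delta)=\tau\,R_m(\nu_j-\delta)^*,\qquad\delta\in\Delta.
\end{equation}
The phase factor $\tau$ may depend on $m$, $j$ and $k$, but not on $\delta$.
Only outcomes with one or two photons outside the reference port will be needed.

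%%%--One photon outside the reference port

For one photon in output $l$, $R_m(n)=n\cdot z^{(l)}$. In terms of
$w=\tau^{-1/2}z^{(l)}$, the real and imaginary parts of eq.(\ref{eq:ratio}) read
\begin{equation}
\delta\cdot{\rm Re}\,w=0,\qquad\nu_j\cdot{\rm Im}\,w=0.
\end{equation}
All $w_i$ have the same real part, so $w_i=\cos\alpha+is_i\sin\alpha$ with signs
$s_i=\pm1$. Either $\sin\alpha=0$ or $\nu_j\cdot s=0$. Since $k$ and $l$ were
arbitrary, this proves the following {\it two-value rule}: the ratio of any two
rows of $V$ is either constant, or it takes exactly two values, on two sets of
paths that each carry half of the total weight of $\nu_j$.

Fixed phase shifts of the paths and outputs do not affect global optimality. We
use them to make one row constant and the first entry of every row positive.
After division by $v_l$, each non-constant row is then described by a sign vector
$s$ with $s_1=1$ and $\nu_j\cdot s=0$. The row equals $1$ where $s_i=1$ and some
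$A\neq1$ where $s_i=-1$. For $M=2$, such a row must exist because $V$ has rank
two, and so $\nu_j=(N/2,N/2)$.

For $M>2$, the rank of $V$ exceeds two. For any non-constant row $(s,A)$, there
is then another row $(t,B)$ with $t\neq s$. Divide the paths into four groups
according to $(s_i,t_i)$. From $\nu_j\cdot s=\nu_j\cdot t=0$, the groups $(+,+)$
and $(-,-)$ have equal weight, as do $(+,-)$ and $(-,+)$. Since $s\neq\pm t$ and
all components of $\nu_j$ are positive, none of the groups is empty. The ratio of
the two rows therefore takes the values $1$, $A$, $1/B$ and $A/B$. The two-value
rule forces $A=1/B$ and $A^2=1$, so $A=-1$. Every row is thus a multiple of a
sign vector.

For any two distinct sign vectors $s$ and $t$ that occur, including the constant
one, the rule also gives $\sum_i(\nu_j)_is_it_i=0$. These vectors are therefore
linearly independent, and there are exactly $M$ of them. If they form the square
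matrix $S$, then $V^\dagger V=1$ becomes $S^T\Lambda S=1$ with a positive diagonal
$\Lambda$. Hence $SS^T=\Lambda^{-1}$, and $S$ is a real Hadamard matrix. Repeated
rows merely divide one of its outputs among several detectors. Since $\nu_j$ is
orthogonal to the $M-1$ non-constant rows,
\begin{equation}
\label{eq:nu}
\nu_j=\nu=\frac NM(1,\dots,1)\qquad\mbox{for all }j,
\end{equation}
just as for $M=2$.

This already excludes mixed states. For the outcome with all photons in the
constant row, eq.(\ref{eq:crit}) now reads
\begin{equation}
\label{eq:pure}
\langle\nu+\delta|\psi_j\rangle=
\frac{x_{mj}}{v_k^N}\sqrt{\frac{(\nu+\delta)!}{N!}}\;d_m(\delta).
\end{equation}
All $|\psi_j\rangle$ are proportional to each other, so $\hat\rho$ is pure.

%%%--Two photons outside the reference port

The vector $2\nu=n+\bar n$ has integer entries, so $N\geq2$ if $M>2$. In that
case, take the constant row as the reference and consider one photon in each of
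two distinct non-constant rows $s$ and $t$. With $st$ denoting the entrywise
product, $R_m(n)=(n\cdot s)(n\cdot t)-n\cdot st$. The vector $\nu$ is orthogonal
to $s$, $t$ and $st$, so eq.(\ref{eq:ratio}) becomes
\begin{equation}
\label{eq:two}
X(\delta)-Y(\delta)=\tau\,[X(\delta)+Y(\delta)],
\end{equation}
where $X=(\delta\cdot s)(\delta\cdot t)$ and $Y=\delta\cdot st$. Since $st$ is
not constant, $Y\neq0$ for some $\delta\in\Delta$. At this $\delta$, the real
numbers $X\pm Y$ are different but have equal modulus, so $\tau=-1$. Therefore
\begin{equation}
(\delta\cdot s)(\delta\cdot t)=0\qquad\mbox{for all }\delta\in\Delta.
\end{equation}
The non-constant rows are an orthogonal basis of the hyperplane that contains
$\Delta$. Each $\delta$ is thus a multiple of a single row. Because $\Delta$
spans the hyperplane, every non-constant row occurs in this way.

The argument can be repeated with any other row $r$ as the reference. This
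replaces each row $s'$ by $rs'$ and leaves $\Delta$ unchanged. Each non-constant
row $s$ must consequently be proportional to some $rs'$, and the first entries
show that $rs=s'$. The rows therefore form a group under entrywise
multiplication, in which every element is its own inverse. It follows that
$M=2^q$, and that the rows can be labelled by strings $u$ of $q$ bits such that
$s_us_{u'}=s_{u+u'}$, with addition modulo two. The $M$ distinct columns are
the $M$ characters of this group. Labelling the paths by the corresponding bit
strings $i$, we arrive at the Sylvester multiport,
\begin{equation}
\label{eq:syl}
V_{ui}=\frac{(s_u)_i}{\sqrt M},\qquad(s_u)_i=(-1)^{u\cdot i},
\end{equation}
which consists of $q$ layers of balanced beam splitters.

For $u\neq0$, the photon numbers $\nu-as_u$ are a permutation of $\nu+as_u$. The
factorial in eq.(\ref{eq:pure}) is then even in $\delta$. Up to a global phase,
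the state must be
\begin{align}
\label{eq:state}
|\psi\rangle=c_0|\nu\rangle+\sum_{u\neq0}\sum_{a>0}\big(
&c_{u,a}|\nu+as_u\rangle\nonumber\\
+\,&c_{u,a}^*|\nu-as_u\rangle\big),
\end{align}
where $c_0$ is real and only terms with non-negative integer photon numbers are
present. This form is preserved by phase shifts. For $M=2$, it is the path
symmetry of Ref.~\cite{Hof09}. In general, each $u$ divides the paths into two
halves, and each term moves $a$ photons per path from one half to the other.

%%%--Sufficiency

It remains to show that these states satisfy eq.(\ref{eq:crit}) for all outcomes.
For $M>2$, no single permutation of the paths reverses all of the $s_u$. The
reason that optimality is possible nonetheless is a suppression law of the kind
found by Crespi and by Dittel et al.\ \cite{Cre15,Dit18}. Assign to each outcome
the bit string $\sigma=\sum_um_uu$ modulo two. In eq.(\ref{eq:amp}), the
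permutation $i\to i+b$ of the paths is equivalent to
$y_u\to(-1)^{u\cdot b}y_u$. For every bit string $b$, this gives
\begin{equation}
\langle m|\nu+(-1)^{u\cdot b}as_u\rangle=
(-1)^{\sigma\cdot b}\langle m|\nu+as_u\rangle,
\end{equation}
and all of these amplitudes are real.

If $\sigma=0$, the amplitudes are even in $a$ for every $u\neq0$, and
eq.(\ref{eq:crit}) holds with $x_m=1$. If $\sigma\neq0$ and $u\neq\sigma$, we can
choose $b$ with $u\cdot b=0$ and $\sigma\cdot b=1$, so the amplitude vanishes.
The amplitude of $|\nu\rangle$ vanishes for the same reason. Only the terms with
$u=\sigma$ survive. Their amplitudes are odd in $a$, and eq.(\ref{eq:crit}) holds
with $x_m=i$. Dividing an output among several detectors does not change $F$,
since the division is independent of the phases.

For $M=2$, any network that satisfies eq.(\ref{eq:bal}) will do. Its output phases
can be chosen so that $V_{k2}=V_{k1}^*$. Then
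$\langle m|n_2,n_1\rangle=\langle m|n_1,n_2\rangle^*$, and eq.(\ref{eq:crit})
holds with $x_m=1$.

%%%--Main result

Together, these arguments prove the following theorem.
{\it Let $\hat\rho$ be any $N$-photon state of $M\geq2$ paths whose quantum Fisher
matrix has rank $M-1$. Photon counting behind a fixed passive network is globally
optimal if and only if the following three conditions hold.
(i) $M$ is a power of two.
(ii) For $M=2$, every output couples equally strongly to both paths. For $M>2$,
the network is the Sylvester multiport (\ref{eq:syl}), up to fixed input and output
phases, relabelling, and the division of outputs among several detectors.
(iii) The state is pure and, with the same labelling, has the form
(\ref{eq:state}).
In every other case, $F\neq Q$ at almost all phases.}

By eq.(\ref{eq:Q}), the phase independent sensitivity of these states is
\begin{equation}
\label{eq:F}
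F=Q=4\sum_{u\neq0}W_u\,s_us_u^T,\quad W_u=2\sum_{a>0}a^2|c_{u,a}|^2.
\end{equation}
The rank is $M-1$ if all $W_u$ are positive, which can be arranged exactly when $N$
is a positive multiple of $M/2$. Discarding data cannot increase $F$, so the three
conditions remain necessary for parity or on-off detection. The theorem also shows
that the three-path example of Ref.~\cite{Pez17} cannot be made globally optimal by
any other $N$-photon probe of both phases, or by any other multiport.

%%%--Example

The smallest new solution has two photons in four paths,
$|\psi\rangle=6^{-1/2}\sum_{i<i'}\hat a_i^\dagger\hat a_{i'}^\dagger|0\rangle$.
It is produced by sending
$(3|2000\rangle-|0200\rangle-|0020\rangle-|0002\rangle)/\sqrt{12}$, the two-photon
component of four suitably squeezed vacua, through a Sylvester multiport. Let
$\theta_u=s_u\cdot\phi/2$ for the three non-constant rows. For each $u$, two of
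the coincidence outcomes have probability $\sin^2\theta_u/6$. The four outcomes
with both photons in one port have probabilities
\begin{equation}
p=\tfrac1{12}(\cos\theta_1\pm\cos\theta_2\pm\cos\theta_3)^2.
\end{equation}
In terms of the $\theta_u$, both groups give diagonal Fisher matrices, with entries
$\frac43\cos^2\theta_u$ and $\frac43\sin^2\theta_u$. Their sum is the constant $4/3$
predicted by eq.(\ref{eq:F}).

%%%--Heisenberg scaling

At higher photon numbers, the analogue of the NOON state is obtained by keeping only
the terms with $a=N/M$, with equal weights. Then $W_u=N^2/[M^2(M-1)]$, and the
Cram\'er-Rao variance per trial of every phase difference is
\begin{equation}
\label{eq:HL}
{\rm Var}(\phi_i-\phi_{i'})=\frac{M(M-1)}{2N^2}.
\end{equation}
This is the Heisenberg limit $1/N^2$ for $M=2$. It is smaller than the value
$M/(2N)$ for evenly distributed independent photons once $N>M-1$.

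No pure state with a globally optimal measurement does better, even if the
measurement is not restricted to linear optics. To see this, refine the measurement
into rank one elements, so that eq.(\ref{eq:crit}) applies with some center $\nu$.
Both $\nu\pm\delta$ are non-negative, so $|\delta_i|\leq\nu_i$ and
$Q_{ii}\leq4\nu_i^2$. Let $Q^+$ be the inverse of $Q$ on the space of relative phases.
The projector onto this space has diagonal entries $1-1/M$, and the Cauchy-Schwarz
inequality gives $Q_{ii}Q^+_{ii}\geq(1-1/M)^2$. Using $\sum_i\nu_i=N$, the variance
averaged over all pairs of paths is
\begin{equation}
\frac{2\,{\rm Tr}\,Q^+}{M-1}\geq\frac{M-1}{2M^2}\sum_i\frac1{\nu_i^2}
\geq\frac{M(M-1)}{2N^2}.
\end{equation}
This limit applies to exact saturation of the bound, and schemes that miss their own
bound may have smaller errors. For example, the balanced version of the generalized
NOON state \cite{Hum13} has a bound that is lower by a factor of $M-1$. For $M>2$,
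however, its Fock components have no center of symmetry, so any fixed measurement
falls short of this bound at almost all phases.

%%%--Fluctuating photon numbers

If the photon number fluctuates and no external phase reference is available, both
$F$ and $Q$ are averages over the $N$-photon components. Counting is globally optimal
if and only if it is so for each component, and the theorem applies to every component
of rank $M-1$. This rank condition cannot be dropped. A NOON state of just two of the
paths satisfies eq.(\ref{eq:crit}) in any network that obeys eq.(\ref{eq:bal}),
because its two terms contribute equal moduli to every outcome. A mixture that probes
a different pair of paths at each photon number is therefore optimal for any $M$,
although it measures only one phase per trial. Such components of lower rank are not
classified here, nor are schemes with feed-forward or auxiliary photons.

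%%%--Photon losses

For two paths, the classification has no such exception. Each component must be either
pure and path-symmetric, or diagonal in the Fock basis and hence insensitive to the
phase. This settles the effect of photon losses, which are known to spoil path symmetry
in general \cite{Dem09}. Let a phase sensitive $N$-photon state pass through paths with
transmissions $0<\eta_1,\eta_2<1$, and suppose that counting is globally optimal. The
component in which no photon is lost is phase sensitive, so it must be a path-symmetric
pure state $|\psi\rangle$. The component with one photon lost is proportional to
\begin{equation}
\label{eq:loss}
\sum_{i=1,2}\gamma_i\,\hat a_i|\psi\rangle\langle\psi|\hat a_i^\dagger,
\qquad\gamma_i=\frac{1-\eta_i}{\eta_i}.
\end{equation}
It is pure only if a linear combination of $\hat a_1$ and $\hat a_2$ annihilates
$|\psi\rangle$. All photons then occupy a single mode, which has equal weight in both
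paths by symmetry.

Otherwise, the operator (\ref{eq:loss}) has rank two and must be diagonal, so it
involves only two Fock states. A pair of terms $|n,N-n\rangle$ and $|N-n,n\rangle$ in
$|\psi\rangle$ with $0<n<N/2$ would produce at least three. This leaves
$|\psi\rangle=c|N,0\rangle+c_0|N/2,N/2\rangle+c^*|0,N\rangle$ with $c\neq0$. For even
$N\geq4$, a non-zero $c_0$ again produces more than two Fock states. For $N=2$, it
produces the off-diagonal element $\sqrt2(\gamma_1+\gamma_2)cc_0$. Hence $c_0=0$, and
$|\psi\rangle$ is a NOON state. Both possibilities are indeed globally optimal, since
a single-mode state stays in its mode when photons are lost, and a NOON state becomes
diagonal. Thus counting remains globally optimal exactly when the state conditioned on
no loss is a balanced single-mode state or a NOON state.

%%%--Conclusions

In conclusion, the phase independent optimality of photon counting extends from one
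phase to $2^q-1$ simultaneous phases. A fixed Sylvester multiport attains the complete
quantum Fisher matrix of every state of the form (\ref{eq:state}). The best of these
states are as sensitive as any pure state that admits a globally optimal measurement.
Among $N$-photon probes of all relative phases, there are no further solutions: mixed
states, other numbers of paths and, for $M>2$, other passive networks all miss the bound
at almost every phase.

\end{document}
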